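\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\wi}{\widetilde}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ind}{Ind}

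\begin{document}

\title{Bismut-Cheeger eta form and excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variation formula, the embedding formula and
the functoriality of equivariant Bismut-Cheeger eta forms, for a compact
Lie group and for Dirac operators whose kernels form vector bundles.
An excision argument reduces the functoriality to product fibrations, and
the embedding formula follows from it. No adiabatic limit, analytic
localization or spectral section is used. For even dimensional fibers the
formulas contain a Chern-Simons form of the kernel bundles, which cannot
be omitted in general.
\end{abstract}

\maketitle

\section{Introduction}

The eta form of Bismut and Cheeger \cite{BC89} extends the
Atiyah-Patodi-Singer eta invariant to families of Dirac operators. Three
formulas describe its behavior: under a change of the geometric data,
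under an embedding, and under a composition of two submersions. Liu
\cite[Theorems 1.4--1.6]{Liu} states all three for the action of a compact
Lie group, with no hypothesis other than that the kernels form vector
bundles.

We give a new proof of these three theorems. The only deep analytic input
is the local family index theorem, together with the convergence results
that are needed to define the terms of the formulas. For even dimensional
fibers the statements in \cite{Liu} lack a term. We restore it, and explain
in Section \ref{s1.3} why this is necessary.

\subsection{Earlier results on eta invariants and eta forms}

For eta invariants, the variation formula is due to Atiyah, Patodi and
Singer \cite{APS76}, the embedding formula to Bismut and Zhang \cite{BZ93},
and the adiabatic limit formula to Bismut and Cheeger \cite{BC89} and Dai
\cite{Dai91}. Bunke and Ma \cite{BM04} and Bunke and Schick \cite{BS09}
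treated compositions of families.

The proofs in \cite{Liu} reduce each formula to its counterpart for eta
forms with perturbation, proved in \cite{Liu17,Liu19,Liu21}. These rest on
the spectral sections of Melrose and Piazza \cite{MP97}, on two-parameter
heat kernel estimates, and on the localization technique of Bismut and
Lebeau \cite{BL91}. The recent paper \cite{LM26} draws on the same
analysis. We use none of these counterparts.

Zhang \cite{Zh05} and Feng, Xu and Zhang \cite{FXZ09} proved the embedding
formula for nonequivariant eta invariants without analytic localization.
The introduction of \cite{Liu19} asks for such a proof in the equivariant
family case. Section \ref{s6} gives one for the formula of \cite{Liu}.

\subsection{Reduced equivariant Bismut-Cheeger eta form}

Let $G$ be a compact Lie group. A \emph{family} is an equivariant
submersion $\pi:W\to B$ of compact $G$-manifolds, with closed fiber $X$ and
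with an equivariant spin structure on the relative tangent bundle $TX$. It
is \emph{even} or \emph{odd} according to $\dim X$. All maps, metrics,
connections and cut-off functions are $G$-invariant. A \emph{geometric
triple} $E=(E,h^E,\nabla^E)$ is an equivariant Hermitian vector bundle with
a Hermitian connection.

A horizontal subbundle $T^HW$ and a metric $g^{TX}$ determine a Euclidean
connection $\nabla^{TX}$. Together with a geometric triple $E$ on $W$ they
determine the fiberwise Dirac operator $D=D_X^E$, acting on the bundle
$\mE\to B$ of fiberwise smooth sections of $\mS_X\otimes E$, and the Bismut
superconnection \cite[Chapter 10]{BGV04}
\[
\bB_u=\sqrt u\,D+\nabla^{\mE}-\frac{c(T)}{4\sqrt u},\qquad \bB=\bB_1 .
\]
For a superconnection $\bA$ and $g\in G$, put
$\ch_g(\bA)=\psi\,\wi{\tr}[g\exp(-\bA^2)]\in\Omega(B^g,\C)$. Here
$\wi{\tr}$ is $\tr_s$ for even families and $\tr^{\mathrm{odd}}$ for odd
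ones, and $\psi$ multiplies $2k$-forms by $(2\pi i)^{-k}$ and
$(2k+1)$-forms by $\pi^{-1/2}(2\pi i)^{-k}$. Write
$\{\beta_0+du\wedge\beta_1\}^{du}=\beta_1$. If $\ker D$ is a vector bundle,
we give it the projected connection, and the eta form is
\begin{equation}\label{eta}
\tilde\eta_g(\pi,E)=-\int_0^\infty
\{\ch_g(\bB_u+du\,\partial_u)\}^{du}\,du .
\end{equation}
The reduced eta form $\bar\eta_g$ is $\tilde\eta_g$ for even families, and
$\tilde\eta_g+\frac12\ch_g(\ker D)$ for odd ones. For a graded bundle $E$
it is the difference of the forms for $E_+$ and $E_-$.

We use the following standard result; see \cite[Chapters 9, 10]{BGV04},
\cite{LM00} and \cite[Section 2]{Liu17}.
\begin{enumerate}
\item[(F1)] The integral \eqref{eta} converges at $0$ for every family, and
at $\infty$ if $\ker D$ is a vector bundle. Moreover
\[
\lim_{u\to0}\ch_g(\bB_u)=\int_{X^g}\Ah_g(TX,\nabla^{TX})\ch_g(E,\nabla^E).
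\]
The convergence is uniform, with all derivatives on the base.
\end{enumerate}

Let $K_0,K_1$ be graded geometric triples on $B$ with the same class in
$K^0_G(B)$. An isomorphism
$K_{0,+}\oplus K_{1,-}\oplus L\simeq K_{1,+}\oplus K_{0,-}\oplus L$ gives
a Chern-Simons form $\wi{\ch}_g(K_0,K_1)$, whose differential is
$\ch_g(K_1)-\ch_g(K_0)$. Another isomorphism changes it by $\ch_g(x)$, with
$x\in K^1_G(B)$ independent of $g$. Whenever this form occurs in a theorem,
the equality of the two $K$-classes is part of the assertion.

In the three theorems below $B$ is closed. In \cite{Liu} the action on $B$
is trivial, but we do not need this.

\subsection{Variation formula}\label{s1.3}

Consider two sets of data $(T_i^HW,g_i^{TX},h_i^E,\nabla_i^E)$, $i=0,1$, on
the same family and the same bundle $E$. Assume that the kernels of the
Dirac operators $D_0,D_1$ are vector bundles.

\begin{thm}\label{tA}
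There is $x\in K_G^*(B)$ such that, for all $g\in G$ and modulo exact forms,
\begin{multline*}
\bar\eta_{g,1}(\pi,E)-\bar\eta_{g,0}(\pi,E)
=\int_{X^g}\wi{\Ah}_g(TX,\nabla_0^{TX},\nabla_1^{TX})\ch_g(E,\nabla_0^E)\\
+\int_{X^g}\Ah_g(TX,\nabla_1^{TX})\,\wi{\ch}_g(E,\nabla_0^E,\nabla_1^E)
+\kappa_g+\ch_g(x).
\end{multline*}
Here $\kappa_g=0$ if $\dim X$ is odd, and
$\kappa_g=\wi{\ch}_g(\ker D_1,\ker D_0)$ if $\dim X$ is even.
\end{thm}

The term $\kappa_g$ is absent from Theorems 1.4--1.6 in the arXiv version
of \cite{Liu}, and it cannot be dropped in general. Take $G$ trivial,
$W=B\times S^2$ with product geometry, and $E=L\boxtimes L'$, where $L,L'$
are line bundles and $L'$ has index one. Give $L$ two connections with
different curvatures. Both eta forms vanish, while the local terms add up
to $\wi{\ch}(L,\nabla_0,\nabla_1)$, which is not closed.

More generally, applying $d$ shows that each of the three formulas without
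$\kappa_g$ would force the Chern forms of the kernel bundles to agree.
Terms of this kind do appear in the anomaly formula of \cite{Liu17} and in
\cite[Theorem 3.4]{Liu}. They are discarded after the latter theorem, on
the ground that every Chern-Simons form lies in $\ch_g(K^1_G(B))$; the
example shows that this fails. Thus we obtain the statements of \cite{Liu}
as printed when the total fiber is odd dimensional. In the even case our
theorems show that they hold exactly when $\kappa$ lies in
$\ch(K^1_G(B))$ modulo exact forms.

\subsection{Embedding formula}

Let $\pi_V:V\to B$ be a family with fiber $X$. Let $W\subset V$ be an
invariant closed submanifold of even codimension such that
$\pi_W=\pi_V|_W$ is a family with fiber $Y$. Assume $T^HV|_W\subset TW$,
and give $W$ the induced geometric data. The normal bundle $N$ inherits a
spin structure and a connection $\nabla^N$. Put
$\nabla^{TY,N}=\nabla^{TY}\oplus\nabla^N$.

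Let $\mu$ be a geometric triple on $W$. Let $\xi=\xi_+\oplus\xi_-$ be a
graded geometric triple on $V$, with an odd self-adjoint endomorphism $\mV$
that is invertible off $W$. We assume the \emph{metric condition} of
\cite{BZ93,Liu19}:
\begin{quote}
$\xi^0=\ker\mV|_W$, with the projected connection, is identified with
$\mS_N^*\otimes\mu$ as a graded geometric triple. For $z\in N$, the
compression of $\nabla_z\mV$ to $\xi^0$ is the self-adjoint Clifford
multiplication $\tilde c(z)$.
\end{quote}
The geometric Atiyah-Hirzebruch direct image used in \cite{Liu} is of this
kind. The Bismut-Zhang current is
\[
\gamma_g=-\int_0^\infty\{\ch_g(\nabla^\xi+\sqrt u\,\mV+du\,\partial_u)\}^{du}\,du .
\]
We use its basic properties \cite{BZ93,Bi95,Liu19}, which involve no Dirac
operator. The sign conventions for $\mS_N^*$ are those for which they hold.
\begin{enumerate}
\item[(F2)] For a smooth form $\alpha$ on $V^g$, the integral defining
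$\int_{X^g}\alpha\,\gamma_g$ converges to a smooth form on the base, and
\[
d\gamma_g=\ch_g(\xi)-\Ah_g^{-1}(N,\nabla^N)\ch_g(\mu)\,\delta_{W^g}.
\]
\end{enumerate}
Assume that $\ker D_X^{\xi_\pm}$ and $\ker D_Y^\mu$ are vector bundles.

\begin{thm}\label{tB}
There is $x\in K_G^*(B)$ such that, for all $g\in G$ and modulo exact forms,
\begin{multline*}
\bar\eta_g(\pi_V,\xi_+)-\bar\eta_g(\pi_V,\xi_-)=\bar\eta_g(\pi_W,\mu)
+\int_{X^g}\Ah_g(TX,\nabla^{TX})\,\gamma_g\\
+\int_{Y^g}\wi{\Ah}_g(TX|_W,\nabla^{TY,N},\nabla^{TX})\,
\Ah_g^{-1}(N,\nabla^N)\ch_g(\mu,\nabla^\mu)+\kappa_g+\ch_g(x).
\end{multline*}
Here $\kappa_g=0$ if $\dim X$ is odd, and
$\kappa_g=\wi{\ch}_g(\ker D_X^\xi,\ker D_Y^\mu)$ if $\dim X$ is even.
\end{thm}

\subsection{Functoriality}

Let $\pi_1:W\to V$ and $\pi_2:V\to B$ be families with fibers $X$ and $Y$.
Then $\pi_3=\pi_2\circ\pi_1$ is a family with fiber $Z$, where
$TZ\simeq\pi_1^*TY\oplus TX$. Choose geometric data for the three families
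independently, and put $\nabla^{TY,TX}=\pi_1^*\nabla^{TY}\oplus\nabla^{TX}$.
Let $E$ be a geometric triple on $W$. Assume that $\ker D_X^E$ and
$\ker D_Z^E$ are vector bundles. If $\dim X$ is even, put $K=\ker D_X^E$
and assume that $\ker D_Y^K$ is a vector bundle. If $\dim X$ is odd, put
$K=0$.

\begin{thm}\label{tC}
There is $x\in K_G^*(B)$ such that, for all $g\in G$ and modulo exact forms,
\begin{multline*}
\bar\eta_g(\pi_3,E)=\bar\eta_g(\pi_2,K)
+\int_{Y^g}\Ah_g(TY,\nabla^{TY})\,\bar\eta_g(\pi_1,E)\\
+\int_{Z^g}\wi{\Ah}_g(TZ,\nabla^{TY,TX},\nabla^{TZ})\ch_g(E,\nabla^E)
+\kappa_g+\ch_g(x).
\end{multline*}
Here $\kappa_g=0$ if $\dim Z$ is odd, and
$\kappa_g=\wi{\ch}_g(\ker D_Z^E,\ker D_Y^K)$ if $\dim Z$ is even.
\end{thm}

Like Theorems 1.4--1.6 of \cite{Liu}, these theorems assert the existence
of $x$. We do not express $x$ as a higher spectral flow.

\subsection{The organization of the article}

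In Section \ref{s2} we combine the kernel and the eta form of an even
family into one class in differential $K$-theory, which is defined with no
assumption on the kernel. Odd families are reduced to even ones by
suspension. Theorem \ref{tA} is then the homotopy formula (Section
\ref{s3}). In Section \ref{s4} we show that the class is unchanged by
excision and is multiplicative for products with a fixed manifold. In
Section \ref{s5} these two operations turn any family $W\to V$ into a
product $V\times M\to V$, for which Theorem \ref{tC} is evident. In Section
\ref{s6} excision reduces Theorem \ref{tB} to the functoriality for a
sphere bundle.

Most of the tools are known. The scheme of excision and multiplicativity
is that of Atiyah and Singer \cite{AS68}. The class of Section \ref{s2} is
the analytic index of Lott \cite{Lo94} and Freed and Lott \cite{FL10}, in
the superconnection form of Gorokhovsky and Lott \cite{GL18}; see also Ho
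\cite{Ho23}. Its comparison with the eta form parallels
\cite[Section 2]{Liu}, and the large time estimate is a Duhamel count as in
\cite{AGS15}. The rotation in Lemma \ref{exc} comes from Bunke's proof
\cite{Bu95} of the relative index theorem. Rigidity arguments for classes
with zero curvature occur in \cite{BS10,FL10,FXZ09}, and \cite{FL10} uses a
K\"unneth decomposition for products with spheres. The step that we have
not seen elsewhere is the use of Lemmas \ref{exc} and \ref{red} in place of
the adiabatic limit.

\medskip
\textbf{Notation}. From now on we omit the subscript $g$. A form $\phi$ on
$B$ is a collection of forms $\phi_g$ on $B^g$, $g\in G$, and $\int_X$
means the collection of the $\int_{X^g}$. Eta forms and Chern-Simons forms
are taken modulo exact forms. Our sign convention is
$\int_X\pi^*\alpha\wedge\beta=\alpha\wedge\int_X\beta$. Brackets are
supercommutators, and $F^{\op}$ is $F$ with the opposite grading. We write
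$K_G=K_G^0$, with compact supports on open manifolds.

\section{Bismut-Cheeger eta forms}\label{s2}

\subsection{Superconnections}

We allow graded twisting bundles and finite disjoint unions of families. In
the even case we may therefore add to $\mE$ a bundle of finite rank on $B$,
regarded as a family whose fiber is a point.

A family of operators on $\mE$ has \emph{order} $m$ if it preserves smooth
sections, and if it and its iterated commutators with covariant derivatives
$\nabla^{\mE}_v$ are uniformly bounded between the fiberwise Sobolev spaces
$H^{s+m}\to H^s$, for every $s$. We consider invariant superconnections
\[
\bA=\lambda D+\nabla^{\mE}+Q .
\]
Here $\lambda$ is a positive function on the base, $Q$ is a form with
values in operators of order $0$, of odd total degree, and $Q_{[0]}$ is
self-adjoint. For odd families, operators such as $D$ are made odd by
Quillen's variable $\sigma$, with $\sigma^2=1$.

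We have $\bA^2=\bA_{[0]}^2+\mathbb F$, where $\mathbb F$ has order $1$ and
positive form degree. So $e^{-\bA^2}$ is the finite Volterra sum
\begin{equation}\label{vol}
\sum_k(-1)^k\int_{s_i\ge0,\ \sum s_i=1}
e^{-s_0\bA_{[0]}^2}\,\mathbb F\,e^{-s_1\bA_{[0]}^2}\cdots
\mathbb F\,e^{-s_k\bA_{[0]}^2}\,ds .
\end{equation}
The heat factors are uniformly bounded on each Sobolev space, and the one
with the largest $s_i$ is smoothing. By Duhamel's formula, derivatives
along $B$ have the same structure. Hence $e^{-\bA^2}$ is a smooth family of
smoothing operators and $\ch(\bA)$ is closed, as in
\cite[Chapter 9]{BGV04}.

For a path $\bA^t$ from $\bA$ to $\bA'$, put
\[
\cs(\bA,\bA')=\int_0^1\{\ch(\bA^t+dt\,\partial_t)\}^{dt}\,dt .
\]
Our superconnections form a convex set. By Stokes' formula, $\cs$ is
independent of the path, is additive under concatenation, and has
differential $\ch(\bA')-\ch(\bA)$.

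Let $\bA_u=\sum_ju^{(1-j)/2}\bA_{[j]}$ and
$\eta_v^w(\bA)=\cs(\bA_w,\bA_v)$. We allow $v=0$ or $w=\infty$ when the
integral along $u\mapsto\bA_u$ converges. Thus
$\tilde\eta=\eta_0^\infty(\bB)$. If $\bA_{[0]}$ is invertible, the
smoothing factor in \eqref{vol} for $\bA_u$ decays exponentially in $u$.
Then $\eta_1^\infty(\bA)$ exists, and its differential is $\ch(\bA)$.

Assume now that $B$ is closed and $\ker D$ is a vector bundle. Let $P$ be
the projection onto it, and put
\[
P^\perp=1-P,\qquad
\nabla^0=P\nabla^{\mE}P+P^\perp\nabla^{\mE}P^\perp,\qquad
\bB^0=D+\nabla^0 .
\]
Only the image of $P^\perp$ contributes to $\eta_1^\infty(\bB^0)$, so this
form exists.

\begin{lemma}\label{large}
We have $\eta_1^\infty(\bB)=\cs(\bB^0,\bB)+\eta_1^\infty(\bB^0)$.
\end{lemma}

\begin{proof}
By additivity,
$\eta_1^u(\bB)-\cs(\bB^0,\bB)-\eta_1^u(\bB^0)=\cs(\bB_u,\bB^0_u)$. A smooth
form that is a uniform limit of exact forms is exact, by de Rham's theorem.
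So it suffices to show that, along the linear path, the integrand of
$\cs(\bB^0_u,\bB_u)$ is $O(u^{-1/2})$.

Put $\omega=\nabla^{\mE}-\nabla^0$ and $\Theta=\omega-c(T)/4\sqrt u$. The
operator $\omega$ is smoothing and $P\omega P=0$. For $u\ge1$ and
$t\in[0,1]$,
\[
(\bB^0_u+t\Theta)^2=uD^2+\sqrt u\,L+L',\qquad L=[D,\nabla^0+t\omega].
\]
Here $L$ and $L'$ have positive form degree and order $1$, with uniform
bounds, and $PLP=0$. The integrand is a normalized trace of
$g\,\Theta\exp(-(\bB^0_u+t\Theta)^2)$. Expand it as in \eqref{vol}, and
write each heat factor as $P+P^\perp e^{-s_iuD^2}$. If $A$ has order $1$,
then $AP$ is of trace class, and
\[
\|AP^\perp e^{-suD^2}\|\le C(su)^{-1/2}e^{-csu}.
\]
The integral of the right side over $s>0$ is $O(u^{-1})$.

A term in which all heat factors contain $P^\perp$ is exponentially small.
Consider any other term, with $m$ factors $P^\perp$ and $\ell$ factors
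$\sqrt u\,L$. Use one factor $P$ to bound the trace, and integrate over the
remaining $s_i$. The term is $O(u^{\ell/2-m})$, with an additional
$u^{-1/2}$ if it comes from the part $c(T)/4\sqrt u$ of $\Theta$. In a
nonzero term, each $L$ and the factor $\omega$, if present, has a neighbor
$P^\perp$ in the cyclic order. Hence $2m\ge\ell$, and $2m\ge\ell+1$ if
$\omega$ is present. Every term is therefore $O(u^{-1/2})$.
\end{proof}

\subsection{Even families}

Let $\Kh(B)$ be the abelian group generated by classes $[F]$ of geometric
triples and by classes $a(\phi)$ of odd forms modulo exact forms. Both are
additive, and each bundle isomorphism $F\simeq F'$ gives the relation
$[F']-[F]=a(\wi{\ch}(F,F'))$. For graded $F$ put $[F]=[F_+]-[F_-]$. This
group is an $R(G)$-module, and has the \emph{curvature} map
$R([F]+a(\phi))=\ch(F)+d\phi$.

We need two standard consequences of the definition (cf.\ \cite{FL10}).
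Since equality in a Grothendieck group is stable equivalence, and since
automorphisms of bundles represent $K^1_G(B)$,
\begin{equation}\label{exact}
[K_1]-[K_0]=a(\phi)\quad\Longrightarrow\quad
\phi\in\wi{\ch}(K_0,K_1)+\ch(K_G^1(B)).
\end{equation}
In particular, $K_0$ and $K_1$ then have the same class in $K_G(B)$.
Secondly, one checks on generators that for $x\in\Kh(B\times[0,1])$
\begin{equation}\label{hom}
x|_{t=1}-x|_{t=0}=a\Big(\int_0^1\{R(x)\}^{dt}\,dt\Big).
\end{equation}

\begin{prop}\label{class}
Each superconnection $\bA$ on an even family has a class $[\bA]\in\Kh(B)$.
It is compatible with direct sums, base change, tensor products with
representations of $G$, and conjugation by even unitaries of order $0$.
Moreover:
\begin{enumerate}
\item[(a)] $R([\bA])=\ch(\bA)$;
\item[(b)] $[\bA']-[\bA]=a(\cs(\bA,\bA'))$;
\item[(c)] if $\ker\bA_{[0]}$ is a vector bundle, and $\bA$ is the direct
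sum of a connection on it and a superconnection on its orthogonal
complement, then $[\bA]=[\ker\bA_{[0]}]+a(\eta_1^\infty(\bA))$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a geometric triple $F$ and a smooth equivariant map $j:F\to\mE_-$
such that
\[
\bA_{[0]}+j:\mE_+\oplus F\to\mE_-
\]
is onto. Such a pair exists because $B$ is compact and, by the Peter-Weyl
theorem, the smooth sections over $W$ that lie in finite dimensional
representations are dense. The kernel $K$ of this map is a vector bundle;
give it a Hermitian connection. Let $P_K$ be the projection onto $K$.

On $\mE\oplus F\oplus K^{\op}$, let $\bA^\sharp$ be the direct sum of $\bA$
and the two connections. Let $Q_j$ be the odd self-adjoint operator whose
even-to-odd part is $(s,f)\mapsto(jf,P_K(s,f))$. Then $\bA_{[0]}+Q_j$ is
invertible. Define
\[
[\bA]=[K]-[F]+a\big(\cs(\bA^\sharp+Q_j,\bA^\sharp)
+\eta_1^\infty(\bA^\sharp+Q_j)\big).
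\]
Its curvature is $\ch(K)-\ch(F)+\ch(\bA^\sharp)=\ch(\bA)$.

A path of choices gives a class on $B\times[0,1]$ whose curvature has no
$dt$ component. By \eqref{hom}, $[\bA]$ is constant along the path. Adding
$(F',0)$ to $(F,j)$ adds $F'$ to $K$. It adds to the superconnections a
summand
$\nabla^{F'}+r\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on
$F'\oplus F'^{\op}$, whose Chern form vanishes even when $r$ varies. So
$[\bA]$ is again unchanged. Any two choices $(F_0,j_0)$, $(F_1,j_1)$ are
related by such additions and by the path $(1-t)j_0+tj_1$ on
$F_0\oplus F_1$. Hence $[\bA]$ is well defined, and the compatibilities
follow.

Property (b) follows from (a) and \eqref{hom}. For (c), let $j$ be the
inclusion of the odd part of $\ker\bA_{[0]}$. Then $K$ is the even part,
and $\bA^\sharp+rQ_j$ is the direct sum of $\bA|_{(\ker\bA_{[0]})^\perp}$
and a summand of the kind just considered.
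\end{proof}

For any even family, with no assumption on the kernel, define
\[
\hat\pi_!(E)=[\bB]+a(\eta_0^1(\bB)).
\]
This class is compatible with base change. By (F1), its curvature is
$\int_X\Ah(TX,\nabla^{TX})\ch(E)$. If $\ker D$ is a vector bundle, then
Lemma \ref{large} and Proposition \ref{class} (b), (c), applied to $\bB^0$,
give
\begin{equation}\label{even}
\hat\pi_!(E)=[\ker D]+a(\bar\eta(\pi,E)).
\end{equation}

\subsection{Odd families}

Let $T^2=S^1_\theta\times S^1_q$, where both circles have length one and
trivial $G$-action. Let $\mP$ be the Poincar\'e line bundle, with
$\ch(\mP)=1+d\theta\wedge dq$. The \emph{suspension} of an odd family $\pi$
is the even family
\[
\pi^\Sigma:W\times T^2\to B\times S^1_q,
\]
with fiber $X\times S^1_\theta$ and product geometry. For a form $\alpha$
on $W$,
\begin{equation}\label{fub}
\int_{S^1_q}\int_{X\times S^1_\theta}\alpha\ch(\mP)=\int_X\alpha .
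\end{equation}
By \eqref{exact} and Bott periodicity,
\begin{equation}\label{desus}
a(\phi)=0\ \text{ in }\Kh(B\times S^1)\quad\Longrightarrow\quad
\int_{S^1}\phi\in\ch(K_G^0(B)).
\end{equation}

\begin{prop}\label{odd}
If $\pi$ is odd and $\ker D$ is a vector bundle, then
$\hat\pi^\Sigma_!(E\boxtimes\mP)=a(\phi)$ for a form $\phi$ with
$\int_{S^1_q}\phi=\bar\eta(\pi,E)$.
\end{prop}

\begin{proof}
The operator $\bA_{[0]}$ of $\bA=\bB^0+P$ is invertible. On $\ker D$, the
path $\nabla^0+sP$, $0\le s<\infty$, contributes
$\pi^{-1/2}\int_0^\infty e^{-s^2}ds\cdot\ch(\ker D)=\frac12\ch(\ker D)$ to
the eta integral. So Lemma \ref{large} gives
\begin{equation}\label{three}
\bar\eta(\pi,E)=\eta_0^1(\bB)+\cs(\bA,\bB)+\eta_1^\infty(\bA).
\end{equation}

Let $D_q$ be the Dirac operator on $S^1_\theta$ twisted by $\mP$. For a
suitable origin of $q$, its eigenvalues are $2\pi(k+q)$, $k\in\Z$. Let
$\nabla^q$ be the connection of this family of circles. The suspended
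spinors contain a factor $\C^2$ with anticommuting odd involutions
$\sigma,\sigma'$. For any $\bA'=\lambda D+\nabla^{\mE}+Q$, put
$\bA'^\Sigma=\bA'+\lambda D_q\sigma'+\nabla^q$. Then $\bB^\Sigma$ is the
Bismut superconnection of the suspension, and
\[
(\bA'^\Sigma)^2=\bA'^2+\lambda^2D_q^2+(2\pi\lambda\,dq+D_q\,d\lambda)\sigma' .
\]
We have $\tr_s[\sigma\sigma']=\pm2i$ on $\C^2$, and
\[
\int_0^1\sum_k2\pi\lambda\,e^{-4\pi^2\lambda^2(k+q)^2}dq=\sqrt\pi .
\]
With the normalization $\psi$, it follows that
$\int_{S^1_q}\ch(\bA'^\Sigma)=\ch(\bA')$ up to a universal sign. The sign
is $+$ by \eqref{fub}, since (F1) holds for both families. This identity
holds over any base, so it also holds for the forms $\cs$ and $\eta_v^w$.

Finally, $\bA^\Sigma_{[0]}$ is invertible. By Proposition \ref{class},
$\hat\pi^\Sigma_!(E\boxtimes\mP)=a(\phi)$, where $\phi$ is the right side
of \eqref{three} for $\bA^\Sigma$ and $\bB^\Sigma$. Integration over
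$S^1_q$ gives the claim.
\end{proof}

\section{Anomaly formula}\label{s3}

We prove Theorem \ref{tA}. Denote its two local terms together by
$\Upsilon$.

\medskip
\textbf{Case 1}: $\dim X$ is even. A path joining the two sets of data
defines data on $W\times[0,1]\to B\times[0,1]$. Apply \eqref{hom} to the
resulting class $\hat\pi_!(E)$. The transgression of its curvature is
$\Upsilon$, so
\begin{equation}\label{var}
\hat\pi_!(E)|_{t=1}-\hat\pi_!(E)|_{t=0}=a(\Upsilon).
\end{equation}
This needs no assumption on the kernels. If they are vector bundles at both
ends, \eqref{even} and \eqref{exact} give the theorem.

\medskip
\textbf{Case 2}: $\dim X$ is odd. Apply \eqref{var} to the suspension, and
use Proposition \ref{odd}, \eqref{fub} and \eqref{desus}. The proof of
Theorem \ref{tA} is complete. \qed

\medskip
Let $\pi$ be even. Let $\nabla$ be any connection on $TX$ that preserves
some Euclidean metric. Define $\hat\pi^\nabla_!:\Kh(W)\to\Kh(B)$ by
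\begin{equation}\label{push}
\hat\pi^\nabla_!([E]+a(\phi))=\hat\pi_!(E)
+a\Big(\int_X\wi{\Ah}(TX,\nabla^{TX},\nabla)\ch(E)
+\int_X\Ah(TX,\nabla)\,\phi\Big).
\end{equation}
By \eqref{var}, this map is well defined and does not depend on
$(T^HW,g^{TX})$. It is $R(G)$-linear and compatible with base change, and
\begin{equation}\label{curv}
R(\hat\pi^\nabla_!x)=\int_X\Ah(TX,\nabla)\,R(x).
\end{equation}
If $\nabla=\nabla^{TX}$, we omit it from the notation.

\section{Product formula and excision}\label{s4}

In this section the base is closed and all families are even.

\begin{lemma}\label{prod}
Let $M$ be a closed even dimensional spin $G$-manifold, and let $F$ be a
geometric triple on $M$. For the family $\pi_M:W\times M\to B$,
\[
\hat\pi_{M!}^{\nabla\oplus\nabla^{TM}}(E\boxtimes F)
=\hat\pi_!^\nabla(E)\cdot\ind(D_M^F),\qquad \ind(D_M^F)\in R(G).
\]
\end{lemma}

\begin{proof}
Use product geometry. For an odd self-adjoint operator $C$, write
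$\bB\times C=\bB\ho1+1\ho C$. The Bismut superconnection of the product is
$\bB\times D_M^F$. The square of $\bB\times C$ is $\bB^2+C^2$, so the
McKean-Singer formula gives
\begin{equation}\label{ms}
\ch((\bB\times C)_u)=\ch(\bB_u)\cdot\ind(C).
\end{equation}
This remains true when $(u,C)$ moves along a path and the path parameter is
added to the base. Indeed, the additional term in the second factor is an
odd operator and has zero supertrace. Hence $\eta_0^1$ is multiplied by
$\ind(D_M^F)$. So is the correction term in \eqref{push}, by (F1) for $M$.

It remains to show that $[\bB\times D_M^F]=[\bB]\cdot\ind(D_M^F)$. Let
$I=\ker D_M^F$. Add $I^{\op}$ to the space of sections on $M$, and put
$C_r=D_M^F+rQ$, where $Q$ exchanges $I$ and $I^{\op}$. Then $\ind(C_r)=0$,
and $C_1$ is invertible. By \eqref{ms} and Proposition \ref{class} (b),
(c),
\[
[\bB\times D_M^F]+[\bB\ho I^{\op}]=[\bB\times C_0]=[\bB\times C_1]=0 .
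\]
When $M$ is a point, this says that reversing the grading of a
representation changes the sign of the class. Hence
$-[\bB\ho I^{\op}]=[\bB]\cdot(I_+-I_-)$, as required.
\end{proof}

\begin{lemma}\label{exc}
Let $\pi_i:W_i\to B$, $i=1,2$, be families with connections $\nabla_i$ as
in \eqref{push}, and with geometric triples $E_i^\pm$. Suppose that $W_1$
and $W_2$ have a common invariant open subset $U$, on which the
projections, spin structures, connections and triples agree. Let
$C\subset U$ be compact and invariant. Suppose that there are isomorphisms
of geometric triples $\iota_i:E_i^+\to E_i^-$ over $W_i\setminus C$, which
agree on $U\setminus C$. Then
\[
\hat\pi_{1!}^{\nabla_1}([E_1^+]-[E_1^-])
=\hat\pi_{2!}^{\nabla_2}([E_2^+]-[E_2^-]).
\]
\end{lemma}

\begin{proof}
Shrinking $U$, choose horizontal subbundles and metrics that agree on $U$.
The correction terms in \eqref{push} have integrands supported in $C$, so
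they agree. Let $\bB$ and $\bB'$ be the Bismut superconnections of
\[
(W_1,E_1^+)\sqcup(W_2,E_2^-)\qquad\text{and}\qquad
(W_1,E_1^-)\sqcup(W_2,E_2^+).
\]
We must show that $[\bB]+a(\eta_0^1(\bB))=[\bB']+a(\eta_0^1(\bB'))$.

Choose a real function $h$ with compact support in $U$ that equals $\pi/2$
near $C$. The formula
\[
\mathcal U(s_1,s_2)=\big(\cos h\cdot\iota_1s_1-\sin h\cdot s_2,\
\sin h\cdot s_1+\cos h\cdot\iota_2^{-1}s_2\big)
\]
defines a unitary of order $0$ between the two bundles of sections. Over
$O=U\setminus C$ all four triples are identified. There
$\bB=\bB^O\otimes1_{\C^2}$, where $\bB^O$ is the Bismut superconnection of
$(W_1,E_1^+)$, and $\mathcal U=e^{hJ}$ with
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Therefore
$\mathcal U^{-1}\bB'\mathcal U=\bA^1$, where
\[
\bA^t=\bB+t\alpha J,\qquad \alpha=[\bB^O,h].
\]
The coefficient $\alpha$ is a form-valued bundle endomorphism with compact
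support in $O$.

By Proposition \ref{class}, the difference of the two classes is the image
under $a$ of $\cs(\bB,\bA^1)+\eta_0^1(\bA^1)-\eta_0^1(\bB)$. With $u$ in
place of $0$, this form equals $\cs(\bB_u,\bA^1_u)$. As in Lemma
\ref{large}, it suffices to show that the integrand of the latter tends to
zero. Rescaling only multiplies each form degree by a power of $u$. So it
is enough to prove, uniformly in $t\in[0,1]$, that
\begin{equation}\label{flat}
\tr_s[g\,\alpha J\,e^{-u(\bA^t)^2}]=O(u^\infty)\qquad(u\to0).
\end{equation}

Choose $\chi,\chi'\in C_c^\infty(O)$ with $\chi=1$ near the support of
$\alpha$ and $\chi'=1$ near the support of $\chi$. Put
\[
k_u=e^{-thJ}\big(\chi'e^{-u(\bB^O)^2}\chi\otimes1_{\C^2}\big)e^{thJ}.
\]
Over $O$ we have $\bA^t=e^{-thJ}\bB\,e^{thJ}$. Hence $k_0=\chi$, and
\[
(\partial_u+(\bA^t)^2)k_u
=e^{-thJ}\,[(\bB^O)^2,\chi']\,e^{-u(\bB^O)^2}\chi\;e^{thJ}.
\]
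The commutator and $\chi$ have disjoint supports. By the off-diagonal decay
of heat kernels \cite[Theorem 2.30]{BGV04}, the kernel of the right side is
$O(u^\infty)$ with all derivatives. Duhamel's formula and \eqref{vol} then
give $e^{-u(\bA^t)^2}\chi=k_u+O(u^\infty)$ in the trace norm.

Since $\chi\alpha=\alpha$, the left side of \eqref{flat} is
$\tr_s[g\alpha Jk_u]+O(u^\infty)$. The factor $e^{thJ}$ commutes with
$g\alpha J$. So $\tr_s[g\alpha Jk_u]$ is a multiple of $\tr_{\C^2}[J]=0$.
This proves \eqref{flat}.
\end{proof}

\section{Functoriality}\label{s5}

The next lemma is purely topological. We use the existence of equivariant
embeddings into representations and of tubular neighborhoods. We also use
three facts from \cite{Se68}: an equivariant bundle on a compact space has
a complement in a trivial bundle; the Thom isomorphism; and the projective
bundle theorem.

Call a unitary representation of $G$ \emph{special} if its determinant is
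trivial. A special representation has an equivariant spin structure, and
every representation is contained in a special one.

\begin{lemma}\label{red}
Let $\pi:W\to V$ be an even family, with $V$ closed. There are a special
representation $\Lambda$, a closed even dimensional spin $G$-manifold $M$,
an invariant open set $U\subset W\times\Lambda$, and an open embedding
$U\to V\times M$ over $V$ that preserves the relative spin structures, such
that:
\begin{enumerate}
\item[(a)] the extension by zero $K_G(U)\to K_G(W\times\Lambda)$ is onto;
\item[(b)] every class in the image of $K_G(U)\to K_G(V\times M)$ is a sum
of products $x\boxtimes y$, with $x\in K_G(V)$ and $y\in K_G(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dim X=2r$. Let $\mF\to W$ be the spin frame bundle of $TX$, with
structure group $H=\mathrm{Spin}(2r)$, and let $\mathbb T\simeq(S^1)^r$ be
a maximal torus of $H$. Let $p:\Phi=\mF/\mathbb T\to W$ be the flag bundle.
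(If $r=0$, take $\Phi=W$.)

The $\mathbb T$-bundle $\mF\to\Phi$ amounts to $r$ equivariant line
bundles, each of which embeds in a trivial bundle. So it is the pull-back
of the Hopf bundle under a map $f:\Phi\to\mathbb P$, where $\mathbb P$ is a
product of $r$ projective spaces of representations. Let $\tau\to\mathbb P$
be associated with the action of $\mathbb T$ on $\R^{2r}=\C^r$. It is
complex and spin, and $f^*\tau=p^*TX$ as spin bundles.

Choose special representations $\Lambda_1,\Lambda_2$, an embedding
$e:\Phi\to\Lambda_1$, and a complex bundle $\tau'$ with
$T\mathbb P\oplus\tau'=\Lambda_2$. Put $\Lambda=\Lambda_1\oplus\Lambda_2$.
Let $\mQ$ be the total space of $\tau\oplus\tau'\oplus\Lambda_1$. Omitting
pull-backs, we have
\[
T\mQ\simeq\tau\oplus\Lambda ,
\]
which gives $\mQ$ a spin structure. Let $M$ be the fiberwise one-point
compactification of $\mQ$. The spin structure extends to $M$, because
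$TM\oplus\R\simeq\tau\oplus\Lambda\oplus\R$.

We have two embeddings over $V$:
\[
e_1=(p,e):\Phi\to W\times\Lambda,\qquad
e_2=(\pi p,f,e):\Phi\to V\times\mQ .
\]
Along either of them, the tangent bundle of the target relative to $V$ is
the spin bundle $\mathcal T=p^*TX\oplus\Lambda$. Let $T_\Phi$ be the
tangent bundle of $\Phi$ relative to $V$. The maps
$de_1,de_2:T_\Phi\to\mathcal T$ have the same $\Lambda_1$-component $de$,
which is injective. So the orthogonal complement $\nu$ of $de(T_\Phi)$ in
$\mathcal T$ is a normal bundle for both embeddings.

The fiberwise exponential maps identify a small open disc bundle
$U\subset\nu$ with tubular neighborhoods of both images. Their relative
differentials along $\Phi$ are $de_i+\mathrm{id}:T_\Phi\oplus\nu\to\mathcal T$.
The linear path between these two maps consists of isomorphisms. Hence the
two spin structures induced on $U$ agree.

By the Thom isomorphism and the projective bundle theorem,
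$K_G(V\times\mQ)$ is spanned by products of classes on $V$ and on $\mQ$.
This proves (b).

For (a), recall that the fibers $H/\mathbb T$ of $p$ are complex manifolds.
Under the Thom isomorphisms, $K_G(U)\to K_G(W\times\Lambda)$ is by
definition the topological push-forward $p_!:K_G(\Phi)\to K_G(W)$. This map
is $K_G(W)$-linear and does not depend on the embedding. Compute it with an
embedding associated with an $H$-embedding of $H/\mathbb T$ in a
representation. Then $p_!1$ is the class associated with $\mF$ and the
$H$-equivariant topological index of $H/\mathbb T$. By the equivariant
Atiyah-Singer theorem \cite{AS68}, that index is
$\sum_k(-1)^kH^k(H/\mathbb T,\mathcal O)$, which equals $1\in R(H)$
(cf.\ \cite[Section 4]{At68}). So $p_!1=1$, and $p_!$ is onto.
\end{proof}

\begin{thm}\label{funct}
Let $\pi_1:W\to V$ and $\pi_2:V\to B$ be even families, with $B$ closed.
For any Euclidean connections $\nabla^X$ on $TX$ and $\nabla^Y$ on $TY$,
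\[
\hat\pi_{3!}^{\nabla^Y\oplus\nabla^X}
=\hat\pi_{2!}^{\nabla^Y}\circ\hat\pi_{1!}^{\nabla^X}.
\]
\end{thm}

\begin{proof}
Fix $\pi_2$ and $\nabla^Y$, and let $\Delta_W$ be the difference of the two
sides. Since $\Ah$ is multiplicative, $\Delta_W$ vanishes on the image of
$a$. So it is a homomorphism $K_G(W)\to\Kh(B)$. By \eqref{curv}, its values
have zero curvature. The same is true over $B\times[0,1]$, so \eqref{hom}
shows that $\Delta_W$ does not depend on $\nabla^X$. It has three further
properties.
\begin{enumerate}
\item[(i)] $\Delta_V=0$, because the push-forward along the identity is the
identity.
\item[(ii)] $\Delta_{W\times M}(x\boxtimes y)=\Delta_W(x)\cdot\ind(D_M^y)$,
by Lemma \ref{prod} for $\pi_1$ and $\pi_3$.
\item[(iii)] If $U$ is a common invariant open subset of two families
$W_1,W_2$ over $V$, with the same spin structure, then
$\Delta_{W_1}(\zeta)=\Delta_{W_2}(\zeta)$ for $\zeta\in K_G(U)$.
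\end{enumerate}
To see (iii), represent $\zeta$ by two geometric triples that are trivial,
and identified with each other, outside a compact subset of $U$. Extend
them trivially. Choose connections $\nabla^X$ that agree near this subset,
and apply Lemma \ref{exc} to $\pi_1$ and $\pi_3$.

Now take $\Lambda$, $M$ and $U$ from Lemma \ref{red}. Let $S^\Lambda$ be the
one-point compactification of $\Lambda$, and let $\beta\in K_G(\Lambda)$ be
the Bott class, which has index $1$ on $S^\Lambda$ \cite{AS68}. Given
$x\in K_G(W)$, the class $x\boxtimes\beta$ comes from some
$\zeta\in K_G(U)$. The image of $\zeta$ in $K_G(V\times M)$ has the form
$\sum_kx_k\boxtimes y_k$. By (ii), (iii), (ii) and (i),
\[
\Delta_W(x)=\Delta_{W\times S^\Lambda}(\zeta)=\Delta_{V\times M}(\zeta)
=\sum_k\Delta_V(x_k)\cdot\ind(D_M^{y_k})=0 .\qedhere
\]
\end{proof}

We now prove Theorem \ref{tC}. In each case we apply Theorem \ref{funct}
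with the connections $\nabla^{TX}$, $\nabla^{TY}$, extended trivially to
any circle factors. On the left side, \eqref{push} produces the correction
\[
-\int_Z\wi{\Ah}(TZ,\nabla^{TY,TX},\nabla^{TZ})\ch(E),
\]
or its suspension. This accounts for the last integral in Theorem \ref{tC}.

\medskip
\textbf{Case 1}: $\dim X$ and $\dim Y$ are even. By \eqref{even} and
\eqref{push},
\[
\hat\pi_{2!}\hat\pi_{1!}(E)=[\ker D_Y^K]
+a\Big(\bar\eta(\pi_2,K)+\int_Y\Ah(TY)\,\bar\eta(\pi_1,E)\Big).
\]
Apply \eqref{even} to $\pi_3$ and use \eqref{exact}.

\medskip
\textbf{Case 2}: $\dim X$ is even and $\dim Y$ is odd. Factor
$\pi_3^\Sigma$ as $W\times T^2\to V\times T^2\to B\times S^1_q$. By
\eqref{even}, the first map sends $E\boxtimes\mP$ to
$[K\boxtimes\mP]+a(\bar\eta(\pi_1,E)\ch(\mP))$. The second map is
$\pi_2^\Sigma$. Apply Proposition \ref{odd} to $(\pi_2,K_\pm)$ and
$(\pi_3,E)$, and use \eqref{fub} and \eqref{desus}.

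\medskip
\textbf{Case 3}: $\dim X$ is odd and $\dim Y$ is even. Factor
$\pi_3^\Sigma$ as $W\times T^2\to V\times S^1_q\to B\times S^1_q$. By
Proposition \ref{odd}, the first map sends $E\boxtimes\mP$ to $a(\phi)$,
with $\int_{S^1_q}\phi=\bar\eta(\pi_1,E)$. The second map sends this to
$a(\int_Y\Ah(TY)\phi)$. Apply Proposition \ref{odd} to $\pi_3$, and use
\eqref{fub} and \eqref{desus}.

\medskip
\textbf{Case 4}: $\dim X$ and $\dim Y$ are odd. Use the even families
$W\times T^2\to V\times S^1_q\to B$. With $\phi$ as in Case 3, the
successive push-forward of $E\boxtimes\mP$ is
\[
a\Big(\int_{Y\times S^1_q}\Ah(TY)\,\phi\Big)
=a\Big(\int_Y\Ah(TY)\,\bar\eta(\pi_1,E)\Big).
\]
The composite has oriented fiber
$Y\times S^1_q\times X\times S^1_\theta=Z\times T^2$ locally, and $\mP$ has
index $1$ on $T^2$. By Lemma \ref{prod}, the push-forward along the
composite is $\hat\pi_{3!}^{\nabla^{TY,TX}}(E)$. Now use \eqref{even} and
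\eqref{exact}. The proof of Theorem \ref{tC} is complete. \qed

\section{Embedding formula}\label{s6}

We prove Theorem \ref{tB}.

\medskip
\textbf{Case 1}: $\dim X$ is even. For a Euclidean connection $\nabla$ on
$TX$, put
\begin{multline*}
\Delta=\hat\pi_{V!}^\nabla(\xi)-\hat\pi_{W!}(\mu)
-a\Big(\int_X\Ah(TX,\nabla)\,\gamma\Big)\\
-a\Big(\int_Y\wi{\Ah}(TX|_W,\nabla^{TY,N},\nabla)\,\Ah^{-1}(N)\ch(\mu)\Big).
\end{multline*}
We show that $\Delta=0$, with no assumption on the kernels. The theorem
then follows from \eqref{even} and \eqref{exact}, taking
$\nabla=\nabla^{TX}$.

By \eqref{curv} and (F2), $\Delta$ has zero curvature, and the same holds
over $B\times[0,1]$. By \eqref{hom}, we may therefore change $\nabla$
freely. We may also deform $(\mV,\nabla^\xi)$, as long as $\mV$ stays
invertible off $W$ and the metric condition is preserved.

\smallskip
\emph{Step 1. Normal form.} Use the fiberwise exponential map to identify a
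neighborhood of $W$ with $U=\{|z|<r\}\subset N$, and let $p$ be the
projection to $W$. Write $\xi|_W=\xi^0\oplus\xi^1$ orthogonally, and
identify $\xi|_U$ with $p^*(\xi|_W)$ by radial parallel transport. Then
\[
\mV=\begin{pmatrix}\tilde c(z)+O(|z|^2)&O(|z|)\\
O(|z|)&\mV^1+O(|z|)\end{pmatrix},
\]
with $\mV^1$ invertible. Every convex combination of $\mV$ and
$\tilde c(z)\oplus\mV^1$ has this form. Its Schur complement is
$\tilde c(z)+O(|z|^2)$, so it is invertible for small $z\ne0$. Using a
cut-off function and shrinking $r$, we may assume that
$\mV=\tilde c(z)\oplus\mV^1$ on $U$.

Choose $\varepsilon<r$ smaller than the lower bounds of $|\mV^1|$ on $W$
and of $|\mV|$ outside $U$. Let $f$ be a smooth odd function, positive on
$(0,\infty)$, with $f(t)=t$ near $0$ and $f(t)=1$ for $t\ge\varepsilon$.
Deform $\mV$ linearly to $f(\mV)$. Now $\mV^2=1$ outside
$C=\{|z|\le\varepsilon\}$, and
\[
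\mV=f(|z|)\,c_0\oplus f(\mV^1)\quad\text{on }U,\qquad c_0=\tilde c(z/|z|).
\]

The metric condition prescribes only the compression of $\nabla^\xi$ to
$\xi^0$ over $W$, which is a convex condition. So, shrinking $r$ slightly,
we may choose $\nabla^\xi$ on $U$ as follows. Let $\nabla^\pm$ be the
pulled back connections on $p^*\xi^0_\pm$. Take
\[
(1-\rho)\nabla^++\rho\,c_0^{-1}\nabla^-c_0\ \text{ on }p^*\xi^0_+,
\qquad \nabla^-\ \text{ on }p^*\xi^0_-,
\]
where $\rho=\rho(|z|)$ vanishes near $0$ and equals $1$ outside $C$. On
$p^*\xi^1$ take the pull-back of a connection for which $f(\mV^1)$ is
parallel. Extend $\nabla^\xi$ to $V$ so that $\mV$ is parallel outside $C$.

Where $\mV$ is a parallel involution, the integrand of $\gamma$ vanishes.
So $\gamma$ is supported in $C$, and $\xi^1$ does not contribute to it. If
$N$ has rank zero, we already have $\Delta=0$. Assume that it has rank
$n>0$.

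\smallskip
\emph{Step 2. Passage to a sphere bundle.} Let $\mF$ be the spin frame
bundle of $N$, with group $H=\mathrm{Spin}(n)$. Give
$S^n=\R^n\cup\{\infty\}$ an $H$-invariant metric that is Euclidean on the
ball of radius $r$. Let
\[
p:\bar N=\mF\times_HS^n\to W,
\]
with the horizontal subbundle defined by $\nabla^N$. The formulas of Step 1
for the summand $\xi^0$, with $W$ a point and $\mu=\C$, define an
$H$-equivariant graded triple with an odd endomorphism on $\R^n$. Using
$c_0$ to trivialize its even part near $\infty$, extend it to a triple
$\beta$ on $S^n$. Then $\xi'=(\mF\times_H\beta)\otimes p^*\mu$ agrees with
$p^*\xi^0$ on $U$. Let $\gamma'$ be its current.

Let $T^v$ be the vertical tangent bundle of $p$. Choose $\nabla$ to equal
$p^*\nabla^{TY}\oplus\nabla^{T^v}$ near $C$. Its restriction to $W$ is
$\nabla^{TY,N}$, so the last term of $\Delta$ vanishes. Apply Lemma
\ref{exc} to $(V,\xi)$ and $(\bar N,\xi'\oplus p^*\xi^1)$, noting that
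$[p^*\xi^1]=0$. Then apply Theorem \ref{funct} to $\bar N\to W\to B$. We
obtain
\begin{equation}\label{last}
\Delta=\hat\pi_{W!}\Big(\hat p_!(\xi')-[\mu]
-a\Big(\int_{S^n}\Ah(T^v)\,\gamma'\Big)\Big).
\end{equation}

\smallskip
\emph{Step 3. The sphere bundle.} Apart from the twist by $\mu$, all data on
$\bar N\to W$ are associated with the connection on $\mF$ and with
$H$-invariant data on $S^n$. Hence the fiberwise Dirac operator and $\mV$
are horizontally parallel. Also $[\nabla^{\mE},c(T)]=0$, by the Bianchi
identity. It follows that horizontal forms enter
\[
\bB_u^2,\qquad \partial_u\bB_u,\qquad
(\nabla^{\xi'}+\sqrt u\,\mV)^2,\qquad (\nabla^{T^v})^2
\]
only through the curvature $2$-forms of $\mF$ and $\mu$
(cf.\ \cite[\S\S 7.6, 10.7]{BGV04}). So $\tilde\eta(p,\xi')$ and
$\int_{S^n}\Ah(T^v)\gamma'$ have only components of even degree on each
$W^g$. But both are odd forms, since the fibers and their fixed point sets
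are even dimensional. Therefore both vanish.

The kernel of the fiberwise Dirac operator is
$(\mF\times_H\ker D^\beta_{S^n})\otimes\mu$, with the associated
connection. Apply (F1) and (F2) to $\{0\}\subset S^n$ and the group $H$.
For $h\in H$ they give
\[
\ind_h(D^\beta_{S^n})=\Ah_h(\R^n)\,\Ah_h^{-1}(\R^n)=1 .
\]
Thus $\ker D^\beta_{S^n}=1$ in $R(H)$, and \eqref{even} gives
$\hat p_!(\xi')=[\mu]$. By \eqref{last}, $\Delta=0$.

\medskip
\textbf{Case 2}: $\dim X$ is odd. Apply the identity $\Delta=0$ to
$W\times T^2\subset V\times T^2$ over $B\times S^1_q$, with the triples
$\mu\boxtimes\mP$ and $\xi\boxtimes\mP$. The current of this embedding is
$\gamma\ch(\mP)$. Proposition \ref{odd}, \eqref{fub} and \eqref{desus} give
the formula. The proof of Theorem \ref{tB} is complete. \qed

\end{document}
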